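\documentclass[11pt,leqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Aug}{\mathrm{Aug}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Rstab}{\mathrm{Rstab}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fK}{\mathfrak{K}}

\title[Nil tree enveloping algebras]{Nil tree enveloping algebras and
  maximal subgroups of spinal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Tree automorphisms, branch groups, nil algebras, Golod groups,
  maximal subgroups, irreducible representations}

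\subjclass[2020]{Primary 20E08; Secondary 16N40, 20C07, 20E28, 20F50}

\begin{document}

\begin{abstract}
  Let $p$ be a prime. The tree enveloping algebra of a group of
  automorphisms of a rooted tree is the image of its group algebra in
  the action on the boundary. Since the work of Sidki and Bartholdi,
  these algebras have been used to find non-trivial irreducible
  representations of branch $p$-groups in characteristic~$p$.

  We construct a $3$-generated spinal group whose tree enveloping
  algebra, over every field of characteristic~$p$, is just infinite and
  has nil augmentation ideal. The group is a just infinite branch
  $p$-group of intermediate growth without maximal subgroups of infinite
  index. It is both a Golod group and an AT-group, which answers a
  question of Timofeenko from the Kourovka Notebook. In contrast, we show
  that every just infinite generalised multi-edge spinal group has a
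  primitive tree enveloping algebra over the prime field.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Throughout, $p$ denotes a prime and $F$ a field of characteristic~$p$.
There are two classical sources of finitely generated, residually finite,
infinite $p$-groups. Golod~\cite{Golod} found such groups inside the
adjoint groups of nil algebras. Aleshin, Grigorchuk, and Gupta and Sidki
built them from automorphisms of a rooted tree; see~\cite{BGS}. In this
paper we construct a group that arises in both ways, with the nil algebra
supplied by the action on the tree.

The motivation comes from modular representation theory. For a finite
$p$-group $G$, the augmentation ideal $\Aug(F[G])$ is nilpotent and equal
to the Jacobson radical $\Jac(F[G])$. Kaplansky asked whether
$\Aug(F[G])$ can be nil for a finitely generated infinite group;
see~\cite{Hammoudi}. Passman~\cite[Conjecture~6.1]{Passman} conjectured
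that a finitely generated group with $\Jac(F[G]) = \Aug(F[G])$ is a finite
$p$-group. He showed that any counter-example is a $p$-group whose maximal
subgroups are all normal of index~$p$. Many branch groups have this
property~\cite{Pervova,AKT,KT}, and so they became test cases for the
conjecture.

These tests have been carried out in the \emph{tree enveloping algebra}
$\fA_G$ of a group $G \le \Aut(T)$. This is the image of $F[G]$ in its
action on the vector space with basis the boundary $\partial T$ of the
tree~$T$. Write $\Aug(\fA_G)$ for the image of the augmentation ideal. If
$\Jac(\fA_G) \ne \Aug(\fA_G)$, then $G$ has a non-trivial irreducible
representation and satisfies the conjecture. Sidki~\cite{Sidki} proved
this inequality for the Gupta--Sidki $3$-group. His result was extended by
Vieira~\cite{Vieira} and by Klopsch and
Thillaisundaram~\cite[Theorem~1.5]{KT}. For the Grigorchuk group over
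algebraic extensions of $\mathbb{F}_2$, equality was asserted
in~\cite{Bartholdi}, but the assertion was later
withdrawn~\cite{erratum}. We know of no earlier example of a finitely
generated branch group for which equality holds.

Our main result provides such an example, in the stronger nil form of
Kaplansky's question. A \emph{spinal group} is generated by a finite group
of rooted automorphisms and a finite group of automorphisms directed along
a common path. The degree of the tree and the action next to the path may
vary with the level. Full definitions are given in
Section~\ref{sec:prelim}.

\begin{theorem} \label{thm:main}
  For every prime $p$ there exists a $3$-generated spinal group $G$ such
  that the following hold for every field $F$ of characteristic~$p$.
  \begin{enumerate}
  \item[(1)] Every square matrix with entries in $\Aug(\fA_G)$ is
    nilpotent. In particular, $\Aug(\fA_G)$ is nil and equal to
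    $\Jac(\fA_G)$, and the trivial module is the only irreducible
    $\fA_G$-module.
  \item[(2)] The group $G$ is a just infinite branch $p$-group of
    intermediate growth, and the algebra $\fA_G$ is just infinite.
  \item[(3)] Every maximal subgroup of $G$ is normal of index~$p$.
  \end{enumerate}
\end{theorem}

The tree can be refined to the regular $p$-adic tree without changing its
boundary, and hence without changing~$\fA_G$.

Following \cite[Problem~9.76]{Kourovka}, a \emph{Golod group} is a group
$\langle 1+x_1, \ldots, 1+x_r \rangle$, where $x_1, \ldots, x_r$ generate
a non-nilpotent nil algebra over a field of positive characteristic. No
grading is required. Timofeenko~\cite[Problem~13.55]{Kourovka} asked
whether a Golod group can be isomorphic to an \emph{AT-group}. These
groups, introduced by Rozhkov~\cite{Rozhkov}, are generated by rooted and
directed automorphisms whose local permutations generate a transitive
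group at every level.

\begin{corollary} \label{cor:Golod}
  For every prime $p$ there is a Golod $p$-group that is an AT-group and
  has intermediate growth.
\end{corollary}

The group in Theorem~\ref{thm:main} is defined by data that grow rapidly
with the level. For the self-similar groups studied in~\cite{KT} we obtain
the opposite conclusion.

\begin{theorem} \label{thm:multi-edge}
  Let $p$ be odd and let $G$ be a generalised multi-edge spinal group in
  the sense of~\cite{KT}. Then $\Jac(\fA_G) \ne \Aug(\fA_G)$. If $G$ is
  just infinite and $F = \Fp$, then $\fA_G$ is primitive, so that $G$ has
  a faithful infinite-dimensional irreducible $F$-representation.
\end{theorem}

In \cite[Theorem~1.5]{KT} this is proved under the assumption that $G$
contains a generalised Gupta--Sidki group or that $\Aug(\fA_G)$ is
suitably graded. Theorem~\ref{thm:multi-edge} covers, for instance, the
Gupta--Sidki $p$-groups for $p \ge 5$; compare \cite[Remark~6.5]{KT}.

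\begin{remark}
  We do not settle Passman's conjecture. The algebra $\fA_G$ is a proper
  quotient of $F[G]$, and we do not know whether
  $\Jac(F[G]) = \Aug(F[G])$ for the group in Theorem~\ref{thm:main}. The
  theorem shows that neither maximal subgroups nor tree enveloping
  algebras suffice to prove the conjecture, even for just infinite spinal
  groups of intermediate growth.
\end{remark}

We briefly describe the method. Nil algebras of small growth are known;
see~\cite{LS,BY}. They are obtained by imposing linear relations, whereas
here we may only choose permutations. We keep Golod's observation that the
powers of a generic element have only polynomially many coefficients. The
new step, in Section~\ref{sec:separate}, compares this number with the
number of $p$-fold covers of the Cayley graph of a finite $p$-group whose
augmentation ideal has very small nilpotency index. Chevalley's theorem
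then yields a cover with two points such that no power of a given matrix
connects one to the other. We place the two non-trivial sections of the
directed automorphisms at these points, and the matrix becomes nilpotent.
The statement on maximal subgroups follows from nilpotency by a Nakayama
argument and a theorem of Francoeur~\cite{Francoeur}, without the length
reduction used in~\cite{Pervova,AKT,KT}.

\section{Preliminaries} \label{sec:prelim}

Let $X_0, X_1, \ldots$ be finite sets, each with at least two elements. We
write $T_n$ for the rooted tree whose vertices are the finite words
$x_n x_{n+1} \cdots$ with $x_i \in X_i$, and we put $T = T_0$. The $n$th
layer of $T$ is $V_n = X_0 \times \cdots \times X_{n-1}$, and the boundary
$\partial T$ consists of the infinite words.

\subsection{Subgroups of $\Aut(T)$}
Groups act on the right. The \emph{section} $g|_v \in \Aut(T_n)$ of
$g \in \Aut(T)$ at $v \in V_n$ is defined by $(vw)^g = v^g w^{g|_v}$. Thus
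$(gh)|_v = g|_v \, h|_{v^g}$. An automorphism is \emph{rooted} if it
changes only the first letter of a word. For $H \le \Aut(T)$ we put
\[
H_v = \{ h|_v \mid h \in H,\ v^h = v \}.
\]

The pointwise stabiliser of $V_n$ in $G \le \Aut(T)$ is $\Stab_G(n)$. The
\emph{rigid stabiliser} $\Rstab_G(v)$ consists of the elements of $G$ that
fix all words not beginning with $v$, and $\Rstab_G(n)$ is the product of
these groups over $v \in V_n$. The group $G$ is \emph{branch} if it is
transitive on every layer and every $\Rstab_G(n)$ has finite index. An
infinite group is \emph{just infinite} if its non-trivial normal subgroups
have finite index. An infinite-dimensional algebra is \emph{just infinite}
if its non-zero ideals have finite codimension.

\subsection{Spinal groups}
Fix a finite abelian $p$-group $B$. A \emph{spinal datum} consists, for
each level $n \ge 0$, of
\begin{itemize}
\item the set $X_n$ and a transitive $p$-group
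  $A_n \le \mathrm{Sym}(X_n)$,
\item a letter $o_n \in X_n$, and
\item homomorphisms $\sigma_{n,x} \colon B \to A_{n+1}$, for
  $x \in X_n \smallsetminus \{o_n\}$, whose images generate~$A_{n+1}$.
\end{itemize}
We regard $A_n$ as a group of rooted automorphisms of $T_n$. For $b \in B$
we define $b_n \in \Aut(T_n)$, fixing the first layer, by
\begin{equation} \label{equ:recursion}
  b_n|_{o_n} = b_{n+1} \qquad \text{and} \qquad
  b_n|_x = \sigma_{n,x}(b) \quad \text{for } x \ne o_n.
\end{equation}
Put $B_n = \{ b_n \mid b \in B \}$ and $G_n = \langle A_n, B_n \rangle$.
The \emph{spinal group} of the datum is $G = G_0$. It is an AT-group, with
directing path $o_0 o_1 \cdots$; compare \cite{Rozhkov,BS,BGS}. The set of
\emph{active letters} at level $n$ is
\[
S_n = \{o_n\} \cup \{ x \ne o_n \mid \sigma_{n,x} \text{ is non-trivial} \}.
\]

The group $G$ acts on $V_n$ through the iterated wreath product of
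$A_0, \ldots, A_{n-1}$, which is a finite $p$-group. Each $A_n$ preserves a
chain of partitions of $X_n$ in which every block splits into $p$ blocks
of the next partition. Inserting these partitions as extra layers turns
$T$ into a regular $p$-adic tree on which $G$ acts, with the same
boundary.

\subsection{Tree enveloping algebras}
Let $F\partial T$ be the vector space with basis~$\partial T$, so that
$\fA_G$ is the image of $F[G]$ in $\mathrm{End}(F \partial T)$. We write
$E_{u,v}$ for matrix units. For a spinal group $G$, all sections at
$V_n$ lie in $G_n$, and there is an algebra homomorphism
\[
\theta_n \colon F[G] \to \Mat_{V_n}(F[G_n]), \qquad
g \mapsto \sum_{v \in V_n} g|_v \, E_{v,v^g}.
\]
Since $\partial T = V_n \times \partial T_n$, the kernel of $\theta_n$
annihilates $F \partial T$, and $\theta_n$ induces an embedding of $\fA_G$
into $\Mat_{V_n}(\fA_{G_n})$.

We need a version of $\theta_n$ that does not depend on the later levels.
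Let $R$ be a commutative ring of characteristic~$p$. The
recursion~\eqref{equ:recursion} defines a homomorphism
$R[A_n * B] \to \Mat_{X_n}(R[A_{n+1} * B])$ by
\begin{equation} \label{equ:one-step}
  a \mapsto \sum_{x} E_{x,x^a} \quad (a \in A_n), \qquad
  b \mapsto b \, E_{o_n,o_n} + \sum_{x \ne o_n} \sigma_{n,x}(b) E_{x,x}
  \quad (b \in B).
\end{equation}
Composing these maps gives
\[
\Theta_n \colon R[A_0 * B] \to \Mat_{V_n}(R[A_n * B]),
\]
and for $R = F$ this lifts $\theta_n$. The definition of $\Theta_n$ uses
only the levels $0, \ldots, n-1$ and the abstract group $A_n$. It makes
sense with any group in place of $A_n$, and it is compatible with passing
to a quotient of that group.

We apply homomorphisms to matrices entry by entry, and we denote
augmentation maps by $\varepsilon$. Recall that
$\Aug(R[P])^{\lvert P \rvert} = 0$ for a finite $p$-group~$P$, and that
$\Aug(R[P])^{p\rho} = 0$ if $P$ is elementary abelian of rank
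$\rho \ge 1$.

\section{First properties of spinal groups} \label{sec:properties}

In this section $G$ is the spinal group of an arbitrary datum. The
arguments are adaptations of standard ones.

\subsection{Branching}

\begin{lemma} \label{lem:transitive}
  For each $x \in X_n$, the sections at $x$ of the elements of
  $\Stab_{G_n}(1)$ form the whole of $G_{n+1}$. Moreover, $G$ is
  transitive on $V_n$ and $G_v = G_n$ for all $v \in V_n$. Equivalently,
  the action
  \begin{equation} \label{equ:action}
    (v,k)^g = (v^g, k \, g|_v)
  \end{equation}
  of $G$ on $V_n \times G_n$ is transitive.
\end{lemma}

\begin{proof}
  Given $y \in S_n$, choose $a \in A_n$ with $y^a = x$. The section of
  $a^{-1} b_n a$ at $x$ is $b_n|_y$, and these sections generate
  $G_{n+1}$. The other assertions follow by induction on~$n$.
\end{proof}

The next commutator argument is of the kind used in \cite{Segal}
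and~\cite[Section~3]{KT}. Consider the following condition.
\begin{itemize}
\item[$(\ast)$] For every $n$ and all distinct $x,y \in S_n$ there is an
  $a \in A_n$ such that $y^a = x$ and $S_n^{\,a} \cap S_n = \{x\}$.
\end{itemize}

\begin{proposition} \label{pro:branch}
  Suppose that $(\ast)$ holds. Then $\Rstab_G(v)_v$ contains the derived
  subgroup $G_n'$ for all $v \in V_n$, and $G$ is branch.
\end{proposition}

\begin{proof}
  For $x \in X_n$, let $L$ be the set of sections at $x$ of the elements
  of $G_n' \cap \Rstab_{G_n}(x)$. It does not depend on $x$, because $A_n$
  is transitive. It is a normal subgroup of $G_{n+1}$ by
  Lemma~\ref{lem:transitive}.

  Let $x,y,a$ be as in $(\ast)$ and let $b, \tilde b \in B$. The
  commutator $[b_n, a^{-1} \tilde b_n a]$ has the section
  $[b_n|_x, \tilde b_n|_y]$ at $x$ and trivial sections at the other
  letters. Thus the abelian groups $\{ b_n|_x \mid b \in B \}$,
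  $x \in S_n$, which generate $G_{n+1}$, commute modulo~$L$. Hence
  $L \supseteq G_{n+1}'$, and the first claim follows by induction.

  The group $G_n/G_n'$ is finite, and $\Stab_G(n)$ embeds in the direct
  power $G_n^{V_n}$. Therefore $\Rstab_G(n)$ has finite index in~$G$.
\end{proof}

\subsection{Length functions and growth} \label{sec:length}
For $g \in G_n$, let $\ell(g)$ be the least number of letters from $B_n$
in a word over $A_n \cup B_n$ that represents~$g$. Let $\beta_n(m)$ be the
number of $g \in G_n$ with $\ell(g) \le m$. This function is
submultiplicative and at most
$\lvert A_n \rvert^{m+1} \lvert B \rvert^m$. Hence
\begin{equation} \label{equ:kappa}
  \kappa_n := \lim_{m \to \infty} \frac{\log \beta_n(m)}{m}
  \le \log \big( \lvert A_n \rvert \lvert B \rvert \big).
\end{equation}
If $\kappa_0 = 0$, then $G$ has subexponential growth.

Given a word for $g \in G_n$, we obtain words for its sections at the first
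layer by applying \eqref{equ:recursion} to each letter. A rooted letter
contributes nothing. A letter $b_n$ contributes $b_{n+1}$ to exactly one of
these words, and one rooted letter $\sigma_{n,x}(b)$ for each active
$x \ne o_n$. In particular,
\begin{equation} \label{equ:non-increasing}
  \sum_{x \in X_n} \ell(g|_x) \le \ell(g).
\end{equation}

We call a sequence of consecutive levels a \emph{shortening block} if each
of them has exactly one active letter $x \ne o_n$, and if $B$ is the union
of the kernels of the corresponding maps $\sigma_{n,x}$. The following is
a variant of Grigorchuk's shortening argument~\cite{Grigorchuk84};
compare~\cite{BS}.

\begin{proposition} \label{pro:growth}
  Suppose that there are infinitely many pairwise disjoint shortening
  blocks, and that $\lvert A_n \rvert$ is bounded on an infinite set of
  levels. Then $G$ has subexponential growth.
\end{proposition}

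\begin{proof}
  Suppose that there are constants $\tau, D$ such that
  $\sum_v \ell(g|_v) \le \tau \ell(g) + D$ for all $g \in G_n$, where $v$
  runs over the $h$th layer of $T_n$. Then
  $\kappa_n \le \tau \kappa_{n+h}$. Indeed, $g$ is determined by its
  action on this layer and its sections, there are polynomially many
  possible tuples of section lengths, and
  $\beta_{n+h}(m) = O(e^{(\kappa_{n+h}+\delta)m})$ for every $\delta > 0$.
  In particular, \eqref{equ:non-increasing} gives
  $\kappa_n \le \kappa_{n+1}$. By~\eqref{equ:kappa}, it suffices to show
  that we may take $\tau = 2/3$ when the levels $n, \ldots, n+h-1$ form a
  shortening block.

  Start from a word for $g$ with $m_0 = \ell(g)$ directed letters. Pass to
  words for the sections, one level at a time. After each step, delete
  trivial rooted letters and replace each run of adjacent directed letters
  by its product, which we count as one letter even if it is trivial.
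  After $i$ steps, let $m_i$ be the total number of directed letters and
  $d_i$ the number of words. Let $k_i$ be the number of these letters that
  lie in the kernel of the homomorphism at level $n+i$.

  The next step produces $m_i - k_i$ non-trivial rooted letters, and these
  separate the directed letters in each word. Thus
  \[
  m_{i+1} \le m_i - k_i + d_{i+1}.
  \]
  The original directed letters are partitioned among the $m_h$ final
  ones, so at least $2m_h - m_0$ of them are never merged with another
  letter. Each of these is counted by some $k_i$ with $0 \le i < h$. Hence
  \[
  2 m_h - m_0 \le \sum_{i=0}^{h-1} k_i \le m_0 - m_h + \sum_{i=1}^h d_i.
  \]
  This gives $m_h \le \frac{2}{3} m_0 + D$ with $D$ independent of~$g$.
\end{proof}

\section{Separating two letters} \label{sec:separate}

From now until the end of Section~\ref{sec:maximal}, we fix a power
$q \ge 7$ of $p$ and a cyclic group $C = \langle c \rangle$ of order~$q$.
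We put
\[
B = C \times C \qquad \text{and} \qquad
\Gamma = \langle s \rangle * \langle t \rangle,
\]
where $s$ and $t$ have order~$q$. Let
$R = \Fp[\lambda_1, \ldots, \lambda_m]$ be a polynomial ring. For a finite
$\Gamma$-set $Y$, let $\pi \colon R[\Gamma] \to \Mat_Y(R)$ be the
permutation representation. It maps $r \times r$ matrices into
$\Mat_r(R) \otimes_R \Mat_Y(R)$. For $x \in Y$ we abbreviate
$1 \otimes E_{x,x}$ to $E_x$.

\begin{lemma} \label{lem:separate}
  Let $Z_0 \in \Mat_r(R[\Gamma])$ be such that $\varepsilon(Z_0)$ is
  nilpotent, and let $W \subseteq \Gamma$ be finite. Then there are a
  finite transitive $\Gamma$-set $Y$ and distinct $o,y \in Y$ with the
  following properties.
  \begin{enumerate}
  \item[(1)] The group $\Gamma$ induces a $p$-group on $Y$, in which $s$
    and $t$ have order~$q$.
  \item[(2)] There is a $\gamma \in \Gamma$ with $y^\gamma = o$ and
    $o^\gamma \notin \{o,y\}$.
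  \item[(3)] The matrix $\pi(Z_0)$ is nilpotent, and for all $u,v \in W$
    and $j \ge 0$,
    \[
    E_o \, \pi(u Z_0^{\,j} v) \, E_y = 0 = E_y \, \pi(u Z_0^{\,j} v) \, E_o.
    \]
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $N_0$ be the kernel of the natural map
  $\Gamma \to \langle s \rangle \times \langle t \rangle$. It is free of
  rank $(q-1)^2$. Put $N_{k+1} = N_k' N_k^{\,p}$. Each $N_k$ is a free
  normal subgroup of $p$-power index in $\Gamma$, of rank $\rho_k$ say.
  Schreier's formula gives $\rho_k - 1 = \lvert \Gamma : N_k \rvert (q-2)/q$
  and $\rho_{k+1} - 1 = p^{\rho_k}(\rho_k - 1)$. Hence
  \begin{equation} \label{equ:ranks}
    \lvert \Gamma : N_k \rvert \le 2 \rho_k \qquad \text{and} \qquad
    \rho_{k+1} \ge p^{\rho_k}.
  \end{equation}
  We write $\rho = \rho_k$ and $N = N_{k+1}$, where $k$ will be chosen
  below. For a non-zero homomorphism $f \colon N \to \Fp$, let $Y_f$ be the
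  set of right cosets of $\ker f$ in~$\Gamma$. As
  $N_{k+2} \le \ker f \le N_0$, this $\Gamma$-set satisfies~(1).

  \medskip

  \noindent \underline{Step 1}: a bound on nilpotency that is independent
  of~$f$. For $H \le \Gamma$ write $I_H = \Aug(\Fp[H])$. If $H$ is normal,
  then $I_H \Fp[\Gamma]$ is the kernel of $\Fp[\Gamma] \to \Fp[\Gamma/H]$,
  and its $j$th power is $I_H^{\,j} \Fp[\Gamma]$. The group $\Gamma/N_k$
  has order at most $2\rho$, and $N_k/N$ is elementary abelian of
  rank~$\rho$. Therefore
  \[
  I_\Gamma^{\,2\rho} \subseteq I_{N_k} \Fp[\Gamma] \qquad \text{and} \qquad
  I_{N_k}^{\,p\rho} \subseteq I_N \Fp[\Gamma].
  \]
  On each of its orbits in $Y_f$, the group $N$ induces a cyclic group of
  order $p$, so $\pi(I_N^{\,p}) = 0$. It follows that $\pi$ kills the
  $(2p^2\rho^2)$th power of~$I_\Gamma$. Fix $\nu \ge 1$ with
  $\varepsilon(Z_0)^\nu = 0$. Then $Z_0^{\,\nu}$ has entries in
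  $R I_\Gamma$, and so for every $f$ we have
  \begin{equation} \label{equ:M}
    \pi(Z_0)^M = 0, \qquad \text{where } M = 2 \nu p^2 \rho^2.
  \end{equation}

  \medskip

  \noindent \underline{Step 2}: counting conditions. The entries of $Z_0$
  are polynomials in $\lambda_1, \ldots, \lambda_m$ with coefficients in
  $\Fp[\Gamma]$, of degree at most $d$ say. Let
  $\mathcal{A} \subseteq \Fp[\Gamma]$ be the set of coefficients of the
  entries of the matrices $u Z_0^{\,j} v$, for $u,v \in W$ and
  $0 \le j < M$. Then
  \[
  \lvert \mathcal{A} \rvert \le \lvert W \rvert^2 r^2 M (dM+1)^m.
  \]
  The right-hand side is a polynomial in $\rho$ whose coefficients do not
  depend on~$k$. By~\eqref{equ:ranks} we can choose $k$ so that
  \begin{equation} \label{equ:count}
    \rho_{k+1} > 2(p-1) \lvert \mathcal{A} \rvert.
  \end{equation}

  \medskip

  \noindent \underline{Step 3}: choosing $f$. The vector space
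  $\mathrm{Hom}(N,\Fp)$ has dimension $\rho_{k+1}$, and $f \mapsto f(g)$ is
  a linear form on it for each $g \in N$. For $\xi \in \Fp$ put
  $\delta(\xi) = 1 - (\xi-1)^{p-1}$. This equals $1$ if $\xi = 1$, and $0$
  otherwise. For $\alpha = \sum_g \alpha_g \, g \in \mathcal{A}$ define
  \[
  P_\alpha^+(f) = \sum_{g \in Ns} \alpha_g \, \delta\big(f(g s^{-1})\big),
  \qquad
  P_\alpha^-(f) = \sum_{g \in Ns} \alpha_{g^{-1}} \,
  \delta\big(f(g s^{-1})\big).
  \]
  These are polynomials in $f$ of degree at most $p-1$, and they vanish at
  $f = 0$. By~\eqref{equ:count}, the sum of their degrees is less than the
  number of variables. Chevalley's theorem~\cite{Chevalley} says that
  such a system has a common zero $f \ne 0$.

  Put $Y = Y_f$, choose $h \in N$ with $f(h) = 1$, and let
  \[
  o = \ker f \qquad \text{and} \qquad y = (\ker f) h s.
  \]
  For $g \in \Gamma$ we have $o^g = y$ if and only if $g \in Ns$ and
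  $f(g s^{-1}) = 1$. Hence the $(o,y)$-entry of $\pi(\alpha)$ is
  $P_\alpha^+(f) = 0$, and the $(y,o)$-entry is $P_\alpha^-(f) = 0$. This
  proves (3) for $j < M$. For $j \ge M$ it follows from~\eqref{equ:M}.

  Finally, let $\gamma = (hs)^{-1}$, so that $y^\gamma = o$. The cosets
  $o$, $y$, $o^\gamma$ are contained in $N$, $Ns$, $Ns^{-1}$ respectively.
  These three sets are distinct, because $s$ has order $q > 2$ modulo~$N$.
  Thus $o \ne y$ and (2) holds.
\end{proof}

We now use $Y$ as an alphabet with active letters $o$ and~$y$. Given a
homomorphism $\sigma \colon B \to C$, define
$\vartheta \colon R[\Gamma * B] \to \Mat_Y(R[C * B])$ as
in~\eqref{equ:one-step}, that is, by
\begin{equation} \label{equ:vartheta}
  \vartheta(g) = \pi(g) \quad (g \in \Gamma), \qquad
  \vartheta(b) = 1 + (b-1) E_o + (\sigma(b)-1) E_y \quad (b \in B).
\end{equation}

\begin{proposition} \label{pro:step}
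  Let $Z \in \Mat_r(R[\Gamma * B])$ be such that $\varepsilon(Z)$ is
  nilpotent. Then there are a finite transitive $\Gamma$-set $Y$ and
  distinct $o,y \in Y$, satisfying \textup{(1)} and \textup{(2)} of
  Lemma~\ref{lem:separate}, such that $\vartheta(Z)$ is nilpotent for every
  choice of~$\sigma$.
\end{proposition}

\begin{proof}
  Let $Z_0$ be the image of $Z$ under the retraction
  $\Gamma * B \to \Gamma$ that kills~$B$. Write each group element that
  occurs in $Z$ in the form
  \begin{equation} \label{equ:word}
    g_0 \, b^{(1)} g_1 \cdots b^{(l)} g_l, \qquad
    g_i \in \Gamma, \quad b^{(i)} \in B.
  \end{equation}
  Let $W$ consist of $1$ and all the products $g_i g_{i+1} \cdots g_j$
  arising from these expressions. Take $Y,o,y$ from
  Lemma~\ref{lem:separate}, and choose $M$ with $\pi(Z_0)^M = 0$. Put
  $J_o = \Aug(R[B])$ and $J_y = \Aug(R[C])$, regarded as subsets of
  $R[C * B]$. The $q^2$th power of each of them is zero.

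  Apply $\vartheta$ to~\eqref{equ:word} and expand
  using~\eqref{equ:vartheta}. One term is $\pi(g_0 \cdots g_l)$. Every
  other term has the form
  \[
  d_1 \cdots d_e \; \pi(w_0) E_{x_1} \pi(w_1) \cdots E_{x_e} \pi(w_e),
  \]
  where $e \ge 1$, $w_i \in W$, $x_i \in \{o,y\}$ and $d_i \in J_{x_i}$.
  By the case $j = 0$ of Lemma~\ref{lem:separate}(3), such a term vanishes
  unless all the $x_i$ are equal. Moreover, $E_x \pi(w) E_x$ is $0$ or
  $E_x$ for $w \in \Gamma$. Therefore
  \[
  \vartheta(Z) = \pi(Z_0) + D_o + D_y,
  \]
  where $D_x$ is a sum of terms $d \, \Lambda \, \pi(u) E_x \pi(v)$ with
  $d \in J_x$, $\Lambda \in \Mat_r(R)$ and $u,v \in W$. The entries of
  $\pi(Z_0)$ lie in $R$, which is central in $R[C*B]$. So
  Lemma~\ref{lem:separate}(3) gives
  \begin{equation} \label{equ:orthogonal}
    D_o \, \pi(Z_0)^j D_y = 0 = D_y \, \pi(Z_0)^j D_o
    \qquad \text{for all } j \ge 0.
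  \end{equation}

  Consider a product of $q^2 M$ factors, each equal to $\pi(Z_0)$, $D_o$
  or~$D_y$. If both $D_o$ and $D_y$ occur, the product is zero
  by~\eqref{equ:orthogonal}. So suppose that at most one of them, say
  $D_x$, occurs. If it occurs at least $q^2$ times, then the entries of
  the product lie in $J_x^{\,q^2} = 0$. Otherwise there are $M$
  consecutive factors $\pi(Z_0)$, and again the product is zero. Hence
  $\vartheta(Z)^{q^2 M} = 0$.
\end{proof}

\section{Nil tree enveloping algebras} \label{sec:nil}

\subsection{The construction}
Let $C$ act regularly on $\mathbb{Z}/q\mathbb{Z}$, with $c$ adding~$1$. We
call a level $n$ \emph{cyclic} if $X_n = \mathbb{Z}/q\mathbb{Z}$, $A_n = C$
and $o_n = 0$. Let $\sigma^{(1)}, \ldots, \sigma^{(h)}$ be all the
epimorphisms $B \to C$. Their kernels cover $B$, since each element of $B$
lies in a cyclic direct factor of order~$q$.

Enumerate the elements of $C * B$ as $w_1, w_2, \ldots$. For $k \ge 1$, let
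$R_k$ be the polynomial ring over $\Fp$ in variables $\lambda_{ijl}$,
$1 \le i,j,l \le k$, and define the generic matrix
\[
Z_k = \Big( \sum_{l=1}^k \lambda_{ijl} (w_l - 1) \Big)_{1 \le i,j \le k}
\in \Mat_k(R_k[C * B]).
\]

We build a spinal datum in stages $k = 1, 2, \ldots$. Stage $k$ defines the
$h+2$ levels starting at $n = (k-1)(h+2)$. We put $m = n+h$. All the
homomorphisms $\sigma_{i,x}$ that we do not mention are trivial.

\begin{enumerate}
\item[(a)] The levels $n, \ldots, m$ are cyclic, and
  $\sigma_{n+i-1,1} = \sigma^{(i)}$ for $1 \le i \le h$.

\item[(b)] At level $m$ we provisionally use $\Gamma$ in place of
  $A_{m+1}$, and we put
  \[
  \sigma_{m,1}(c^i,c^j) = s^i \qquad \text{and} \qquad
  \sigma_{m,3}(c^i,c^j) = t^j.
  \]
  This defines $Z = \Theta_{m+1}(Z_k)$, a square matrix over
  $R_k[\Gamma * B]$. The matrix $\varepsilon(Z)$ is the image of $Z_k$
  under the permutation representation of $C * B$ on~$V_{m+1}$. This
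  representation factors through a finite $p$-group, and the entries of
  $Z_k$ have augmentation zero. Hence $\varepsilon(Z)$ is nilpotent.

\item[(c)] Apply Proposition~\ref{pro:step} to $Z$ to obtain $Y,o,y$. Put
  $X_{m+1} = Y$ and $o_{m+1} = o$, and let $A_{m+1}$ be the group induced
  by $\Gamma$ on~$Y$. Compose the maps in (b) with $\Gamma \to A_{m+1}$.
  Finally, put $A_{m+2} = C$ and $\sigma_{m+1,y} = \sigma^{(1)}$.
\end{enumerate}

At every level the images of the homomorphisms generate the next rooted
group, so this is a spinal datum. For the rest of this section and in
Section~\ref{sec:maximal}, let $G$ be its spinal group. It is generated by
$c$ and two directed automorphisms, and it does not depend on~$F$.

\begin{proposition} \label{pro:nil}
  For every square matrix $z$ over $\Aug(F[G])$ there is an $n$ such that
  $\theta_n(z)$ is nilpotent.
\end{proposition}

\begin{proof}
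  At stage $k$ we have $\Theta_{m+2}(Z_k) = \vartheta(Z)$, and this is
  nilpotent by the choice made in~(c). If $k$ is large enough, then $z$,
  padded with zero rows and columns, is the image of $Z_k$ under the map
  induced by $C * B \to G$ and a suitable homomorphism $R_k \to F$. Hence
  $\theta_{m+2}(z)$ is nilpotent.
\end{proof}

As $\fA_G$ is a quotient of $\theta_n(F[G])$ for every $n$, all square
matrices over $\Aug(\fA_G)$ are nilpotent. Thus $\Aug(\fA_G)$ is a nil
ideal of codimension~$1$, and part (1) of Theorem~\ref{thm:main} follows.

\subsection{The structure of the group and the algebra}

\begin{proposition} \label{pro:group}
  The group $G$ is a just infinite branch $p$-group of intermediate
  growth.
\end{proposition}

\begin{proof}
  For $g \in G$ and large $e$ we have $g^{p^e} - 1 = (g-1)^{p^e} = 0$ in
  $\fA_G$. Since $G$ acts faithfully on $\partial T$, it is a $p$-group.
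  It is infinite by Lemma~\ref{lem:transitive}.

  We check condition $(\ast)$. At a cyclic level, $S_n$ is $\{0,1\}$ or
  $\{0,1,3\}$. The differences $\pm 1, \pm 2, \pm 3$ are distinct modulo
  $q \ge 7$, so translation by $x-y$ has the required property. At the
  other levels $S_n = \{o,y\}$, and we use the element $\gamma$ from
  Lemma~\ref{lem:separate}(2) and its inverse. Thus $G$ is branch by
  Proposition~\ref{pro:branch}.

  A branch group is just infinite if all the groups $\Rstab_G(n)$ have
  finite abelianisation; see \cite[Theorem~4]{Grigorchuk00}. This holds
  here because they are finitely generated torsion groups.

  The first $h$ levels of each stage form a shortening block, so $G$ has
  subexponential growth by Proposition~\ref{pro:growth}. A finitely
  generated infinite torsion group is not virtually nilpotent. By Gromov's
  theorem~\cite{Gromov}, the growth is therefore not polynomial.
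\end{proof}

The next result is modelled on \cite[Theorem~3.9]{Bartholdi}, which
concerns regular branch groups.

\begin{proposition} \label{pro:just-infinite}
  The algebra $\fA_G$ is just infinite.
\end{proposition}

\begin{proof}
  The orbits of $G$ on $\partial T$ are infinite, so $\fA_G$ has infinite
  dimension. We regard it as a subalgebra of $\Mat_{V_n}(\fA_{G_n})$. Let
  $\fK_n$ be the ideal of $\fA_{G_n}$ generated by the elements $k-1$ with
  $k \in G_n'$. It has finite codimension and is finitely generated as a
  right ideal. Hence $\fK_n^{\,2}$ has finite codimension too.

  By Proposition~\ref{pro:branch}, the algebra $\fA_G$ contains
  $(k-1)E_{v,v}$ for all $k \in G_n'$ and $v \in V_n$. Multiplying on the
  right by elements of $G$ and using Lemma~\ref{lem:transitive}, we obtain
  $\Mat_{V_n}(\fK_n) \subseteq \fA_G$. So if an ideal of $\fA_G$ contains
  a matrix with an entry in $F \smallsetminus \{0\}$, then it contains
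  $\Mat_{V_n}(\fK_n^{\,2})$ and has finite codimension. We show that every
  non-zero ideal contains such a matrix for some~$n$.

  First we claim that, for each $g \in G$ and all large $n$, the sections
  of $g$ at $V_n$ lie in $A_n \cup B_n$. At a cyclic level, no non-trivial
  rooted element fixes $o_n$. Hence, in a shortest word, two successive
  directed letters never contribute directed letters to the same section.
  So a length $\ell$ drops to at most $(\ell+1)/2$ at such a level.
  By~\eqref{equ:non-increasing}, all sections eventually have length at
  most~$1$, and the claim holds from the next level on.

  Now let $\alpha = \sum_g \alpha_g \, g$ be a non-zero element of an
  ideal. After multiplying $\alpha$ by a group element, we may assume that
  some $\xi \in \partial T$ occurs in $\xi \alpha$ with a coefficient
  $\mu \ne 0$. Thus $\mu$ is the sum of the $\alpha_g$ with $\xi^g = \xi$.
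  Let $v \in V_n$ be a sufficiently long prefix of $\xi$. Each $g$ in the
  sum that moves $\xi$ also moves~$v$. By the claim, the sections of any
  $g$ along $\xi$ either remain directed from some point on or become
  trivial. So we may also assume that $g|_v \in B_n$ for all $g$ in the
  sum. Choose $x \in X_n \smallsetminus S_n$. Then the $(vx,vx)$-entry of
  $\alpha$ at level $n+1$ is~$\mu$.
\end{proof}

This completes the proof of part (2) of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:Golod}]
  Let $g_1,g_2,g_3$ generate the AT-group $G$, and put
  $x_i = g_i - 1 \in \fA_G$. Since the $g_i$ have finite order, the $x_i$
  generate $\Aug(\fA_G)$ as an algebra without unit. This nil algebra is
  finitely generated and infinite-dimensional, so it is not nilpotent.
  Finally, $G \cong \langle 1+x_1, 1+x_2, 1+x_3 \rangle$, and $G$ has
  intermediate growth by Proposition~\ref{pro:group}.
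\end{proof}

\begin{remark}
  If $g$ and $g'$ lie in the rigid stabilisers of distinct vertices of
  $V_n$, then $\theta_n((g-1)(g'-1)) = 0$. So $\theta_n$ is not injective
  for $n \ge 1$. This is why Proposition~\ref{pro:nil} does not decide
  whether $\Aug(F[G])$ is nil.
\end{remark}

\section{Maximal subgroups} \label{sec:maximal}

A subgroup $H$ of a group $K$ is \emph{prodense} if $HN = K$ for every
non-trivial normal subgroup $N$ of~$K$. We use the following case of a
result of Francoeur, which extends an argument of Pervova.

\begin{theorem}[{\cite[Theorem~3.2]{Francoeur}}] \label{thm:Francoeur}
  Let $K$ be a branch group acting on a spherically homogeneous rooted
  tree, and let $H \le K$ be prodense. If $H_v = K_v$ for some vertex $v$,
  then $H = K$.
\end{theorem}

\begin{proposition} \label{pro:dense}
  Let $G$ be the group constructed in Section~\ref{sec:nil}, and let
  $H \le G$ satisfy $H G' G^p = G$. Then $H_v = G_v$ for some vertex~$v$.
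\end{proposition}

\begin{proof}
  We take $F = \Fp$ and write $I = \Aug(F[G])$. Let $g_1,g_2,g_3$ generate
  $G$, so that $I = \sum_i (g_i-1)F[G]$ and $I^2 = \sum_i (g_i-1)I$. Choose
  $h_i \in H \cap g_i G' G^p$. Then $h_i - 1 \equiv g_i - 1$ modulo $I^2$.
  Hence there is a $z \in \Mat_3(I)$ with
  \[
  (h_1-1, \, h_2-1, \, h_3-1) = (g_1-1, \, g_2-1, \, g_3-1)(1+z).
  \]
  By Proposition~\ref{pro:nil}, the matrix $1+z$ is invertible modulo
  $\ker \theta_n$ for some~$n$. It follows that
  \begin{equation} \label{equ:Nakayama}
    g_i - 1 \in \sum_{j=1}^3 (h_j - 1) F[G] + \ker \theta_n
    \qquad \text{for } 1 \le i \le 3.
  \end{equation}

  Consider the right $F[G]$-module of all formal linear combinations,
  possibly infinite, of elements of the $G$-set $V_n \times G_n$
  from~\eqref{equ:action}. Its elements are rows indexed by $V_n$, and
  $F[G]$ acts by right multiplication through $\theta_n$. So the module is
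  annihilated by $\ker \theta_n$. By~\eqref{equ:Nakayama}, every vector
  fixed by $H$ is fixed by~$G$. We apply this to the sum of an $H$-orbit
  and conclude from Lemma~\ref{lem:transitive} that $H$ is transitive on
  $V_n \times G_n$. Thus $H_v = G_n = G_v$ for all $v \in V_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
  Suppose that $H$ is a maximal subgroup of infinite index in~$G$. Since
  $G$ is just infinite, $H$ contains no non-trivial normal subgroup of
  $G$, and so $H$ is prodense. In particular, $H G' G^p = G$.
  Proposition~\ref{pro:dense} and Theorem~\ref{thm:Francoeur} give
  $H = G$, a contradiction. Hence every maximal subgroup has finite index.
  As all finite quotients of $G$ are $p$-groups, it is normal of
  index~$p$.
\end{proof}

\section{Irreducible representations of generalised multi-edge spinal
  groups} \label{sec:irr-reps}

In this section $p$ is odd and $T$ is the regular tree over
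$X = \{1, \ldots, p\}$. Let $a$ be the rooted automorphism
$(1 \; 2 \; \ldots \; p)$. Up to conjugacy in $\Aut(T)$, every generalised
multi-edge spinal group contains $a$ and an element $b$ that fixes the
first layer and satisfies
\[
b|_o = b \qquad \text{and} \qquad b|_x = a^{e_x} \quad \text{for } x \ne o.
\]
Here $o \in X$ is a fixed letter, and the number $N$ of non-zero exponents
$e_x \in \mathbb{Z}/p\mathbb{Z}$ satisfies $1 \le N \le p-1$; see
\cite[Section~2.2]{KT}. Note that $b$ has order~$p$. As in
\cite{Sidki,KT}, we work with
\[
a_* = 1 + a + \cdots + a^{p-1} \qquad \text{and} \qquad
b_* = 1 + b + \cdots + b^{p-1}.
\]
These lie in the augmentation ideal and satisfy $a_*^{\,2} = b_*^{\,2} = 0$.
It is shown in \cite[Section~6.4]{KT} that $b_* a_*$ is not nilpotent. We
use the same recursion to prove that it lies outside the Jacobson radical.

\begin{lemma} \label{lem:not-invertible}
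  Let $\langle a,b \rangle \le G \le \Aut(T)$ and put $\mu = N^{-1} \in F$.
  Then $\eta = 1 - \mu b_* a_*$ is not invertible in~$\fA_G$.
\end{lemma}

\begin{proof}
  For $f \in F \partial T$, write $xf$ for the result of prefixing the
  letter $x$ to every word in $f$, and put $\Delta(f) = \sum_{x \in X} xf$.
  Then $(xf)a_* = \Delta(f)$, and hence $\Delta(f) a_* = 0$. Moreover,
  $(xf)b_*$ equals $x(fb_*)$ if $x = o$, it equals $x(fa_*)$ if
  $e_x \ne 0$, and it is zero otherwise. Therefore
  \begin{equation} \label{equ:Delta}
    \Delta(f) \, \eta = \Delta \big( f (1 - a_* - \mu b_*) \big).
  \end{equation}

  Let $\zeta = ooo\cdots \in \partial T$, and define
  \[
  f_0 = \Delta(\zeta) \qquad \text{and} \qquad
  f_{n+1} = \Delta(f_n + \mu f_n b_*).
  \]
  Since $b$ fixes $\zeta$, the coefficient of $\zeta$ in $f b_*$ is zero
  for every~$f$. By induction, $\zeta$ has coefficient $1$ in every~$f_n$.

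  From $f_n a_* = 0$ and $b_*^{\,2} = 0$ we obtain
  \[
  (f_n + \mu f_n b_*)(1 - a_* - \mu b_*) = f_n - \mu f_n b_* a_* = f_n \eta.
  \]
  Thus \eqref{equ:Delta} yields $f_{n+1} \eta = \Delta(f_n \eta)$. It also
  yields $f_0 \eta = -\Delta\big(\sum_{x \ne o} x\zeta\big)$. Hence
  $f_n \eta$ is supported on words in which the last letter different from
  $o$ is the $(n+2)$th. In particular, the vectors $f_n \eta$ have
  pairwise disjoint supports.

  Suppose that $\eta$ has an inverse $\sum_g \alpha_g \, g$ in $\fA_G$.
  For large $n$, none of the finitely many points $\zeta^{g^{-1}}$ with
  $\alpha_g \ne 0$ lies in the support of $f_n \eta$. Then $\zeta$ has
  coefficient zero in $(f_n \eta) \eta^{-1} = f_n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi-edge}]
  By Lemma~\ref{lem:not-invertible}, the element $b_* a_*$ lies in
  $\Aug(\fA_G)$ but not in $\Jac(\fA_G)$. Now let $G$ be just infinite and
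  $F = \Fp$. By \cite[Corollary~6.2 and Proposition~6.3]{KT}, either
  $\Jac(\fA_G) = \Aug(\fA_G)$ or $\fA_G$ is primitive. So $\fA_G$ has a
  faithful irreducible module. It is faithful for $G$, because $G$ embeds
  in $\fA_G$, and it is infinite-dimensional, because $G$ is infinite and
  $F$ is finite.
\end{proof}

\end{document}
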